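\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\bCP}{\overline{\mathbb{CP}}{}^2}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\d}{\partial}

\title{Handles and positive double points in closed 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the handles of a disconnected surface in a closed, simply connected 4-manifold cannot always be exchanged for positive double points, however many negative double points are allowed. In the K3 surface, $k$ regular fibers have total genus $k$, while any $k$ immersed spheres homologous to them have at least $k^2/24$ positive double points. This bound is sharp, and quadratic growth also occurs on the quintic surface. We also find single homology classes, in 4-manifolds with boundary that are homotopy equivalent to $S^2$, which are represented by tori but need arbitrarily many positive double points.
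\end{abstract}

\maketitle

\section{Introduction}

Suppose that $X$ is a smooth, oriented, simply connected 4-manifold and $\sigma\in H_2(X)$. We write $g(\sigma)$ for the least genus of an embedded, connected, oriented surface representing $\sigma$. We write $c^+(\sigma)$ for the least number of positive double points of a normally immersed sphere representing $\sigma$. (We call a smooth immersion of a closed surface \emph{normal} if its image is in the interior of $X$ and its only multiple points are transverse double points.) Negative double points are not counted, and there may be any number of them.

A double point can always be turned into a handle. The reverse exchange has mostly been studied for knots in $S^3$, where one compares the slice genus $g_4$ with the 4-dimensional clasp number $c_4$ and its positive version $c_4^+$. Kronheimer and Mrowka \cite{KM19} drew attention to this comparison. Juh\'asz and Zemke \cite{JZ} showed that $c_4-g_4$ is unbounded, by using knot Floer homology to estimate the two signs of double points separately. Feller and Park \cite{FP} obtained this from signatures. Daemi and Scaduto \cite{DS} proved the stronger statement that $c_4^+-g_4$ is unbounded, using the Chern--Simons functional of the knot complement.

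Behind these results lies a problem of Kronheimer and Mrowka about closed manifolds, which is recorded in the introduction of \cite{DS}:

\begin{question}\label{qn:KM}
If $X$ is closed, how large can $c^+(\sigma)-g(\sigma)$ be?
\end{question}

Part of its motivation is the Caporaso--Harris--Mazur conjecture on curves in a quintic surface. A nodal rational curve which is homologous to a smooth curve of genus $g$ is an immersed sphere with $g$ positive double points. An inequality $c^+>g$ would therefore rule out such curves for reasons of differential topology. However, the gauge-theoretic lower bounds on $c^+$ in closed manifolds that we know of, such as those in \cite{Kro97} and \cite{FS95b}, are adjunction inequalities. They have counterparts of the same strength for $g$; see \cite{KM95} and \cite{OS00}. The method of \cite{DS} does not apply, as there is no knot complement.

In this paper, we give a lower bound on positive double points in closed manifolds which is not a genus bound. It answers Question~\ref{qn:KM} for surfaces with several components, and also for connected surfaces if $X$ is allowed to have boundary. We do not settle the case of a connected surface in a closed manifold.

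\subsection{Parallel surfaces in closed 4-manifolds}

Let $\sigma_1,\dots,\sigma_k\in H_2(X)$ satisfy $\sigma_i\cdot\sigma_j=0$ for $i\neq j$. We define $g(\sigma_1,\dots,\sigma_k)$ to be the least total genus of disjoint, embedded, connected surfaces representing these classes. We define $c^+(\sigma_1,\dots,\sigma_k)$ to be the least number of positive double points of a normal immersion of $k$ spheres representing them. The spheres may meet each other, and positive intersections between different spheres are included in the count. If $\sigma\cdot\sigma=0$, we write $\sigma^{(k)}$ for the list in which $\sigma$ is repeated $k$ times.

Let $E(n)$ be the simply connected, relatively minimal elliptic surface with a section and Euler characteristic $12n$. In particular, $E(2)$ is the K3 surface. Our main result is the following:

\begin{thm}\label{thm:elliptic}
Suppose that $n\ge 2$, and let $F$ be the class of a fiber of $E(n)$. For every $k\ge 1$, we have $g(F^{(k)})=k$ and
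\[
\frac{k^2}{12n}\le c^+(F^{(k)})\le \frac{k^2}{12n}+3n.
\]
The first inequality is an equality when $12n$ divides $k$.
\end{thm}

Thus even the ratio $c^+/g$ is unbounded in the K3 surface. We know of no earlier example of a surface in a closed, simply connected 4-manifold with $c^+>g$. Quadratic growth is not special to tori or to elliptic surfaces:

\begin{thm}\label{thm:general}
Let $X$ be a closed, simply connected 4-manifold with $b^+(X)\ge 3$ odd, whose Donaldson invariants are non-zero and of simple type. There is an $\varepsilon>0$, depending only on $X$, with the following property. If $\sigma\cdot\sigma=0$ and $\sigma$ is not divisible by $2$, then
\[
g(\sigma^{(k)})\le k\, g(\sigma)\quad\text{and}\quad c^+(\sigma^{(k)})\ge \varepsilon k^2
\]
for all $k\ge 1$.
\end{thm}

In Section~\ref{sec:examples}, we apply this to a pencil of curves on the quintic surface.

\subsection{A single class in a homotopy 2-sphere}

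Let $\alpha$ and $\beta$ be simple closed curves on $T^2$ which meet transversely in one point. For positive integers $a$ and $b$, let $X_{a,b}$ be obtained from $T^2\times D^2$ by attaching 2-handles along $\alpha\times\{1\}$ and $\beta\times\{-1\}$. We use the framings $-a$ and $-b$, measured against those induced by $T^2\times\{\pm1\}$. The manifold $X_{a,b}$ is homotopy equivalent to $S^2$, and $H_2(X_{a,b})$ is generated by the class $\tau$ of $T^2\times\{0\}$.

\begin{thm}\label{thm:trace}
If $a$ and $b$ are odd, then $g(\tau)=1$ and
\[
\frac{ab}{a+b}\le c^+(\tau)\le \min\{a,b\}.
\]
In particular, $c^+(\tau)=a$ if $b>a(a-1)$. More generally, $c^+(\tau^{(k)})\ge k^2ab/(a+b)$ for all $k$, with equality when $a+b$ divides $k$.
\end{thm}

So no function of the minimal genus bounds $c^+$ for homology classes in compact, simply connected 4-manifolds. The manifold $X_{a,b}$ is the trace of $0$-surgery on a double twist knot, but Theorem~\ref{thm:trace} is stronger than the corresponding statement about clasp numbers; see Remark~\ref{rem:knots}.

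\subsection{An inequality for immersed spheres}

All three theorems follow from one inequality. We recall the Donaldson invariants $D_X^w$, and fix our convention for their degree, in Section~\ref{sec:background}.

\begin{thm}\label{thm:inequality}
Let $X$ be a closed, simply connected 4-manifold with $b^+(X)\ge 3$ odd. Suppose that $w\in H^2(X;\Z)$ and that $D_X^w$ is non-zero in degree $d$. Let $S_1,\dots,S_k$ be the components of a normal immersion of spheres, and suppose that each $w\cdot S_i$ is odd. Write $p_i$ for the number of positive double points of $S_i$, write $m_i$ for the number of points where $S_i$ meets the other spheres, and set
\[
r_i:=4p_i+m_i-S_i\cdot S_i.
\]
Then each $r_i$ is positive, and
\begin{equation}\label{eq:main}
\sum_{i=1}^k\frac{1}{r_i}\le d+\frac32\bigl(1+b^+(X)\bigr).
\end{equation}
\end{thm}

The right side of~\eqref{eq:main} is the energy of an instanton, and the left side is the part of this energy which can be forced into neighborhoods of the spheres. The idea of making such a comparison is not ours. It appears in Kronheimer's work on the Kummer surface \cite{Kro91} and in Ruberman's work on configurations of embedded spheres \cite{Rub96}, and Proposition~\ref{prop:embedded} is a version of their argument. The quantization of energy on which it relies goes back to Fintushel and Stern \cite{FS85}. Blowing up the double points of an immersed surface is also a standard device; see \cite{Kro97}.

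What we add is the observation that this comparison separates handles from double points, and does so sharply. A torus with $w$ odd on it carries a flat $SO(3)$ connection, so it need not absorb any energy. A sphere of square zero with $p$ positive double points absorbs at least $1/(4p)$. Hence there is room for any number of disjoint tori, but for only boundedly many disjoint spheres with few positive double points.

\section{Background on Donaldson invariants}\label{sec:background}

In this section, we collect the results from gauge theory that we will use. Throughout, $X$ is closed and simply connected, and $b^+(X)\ge3$ is odd. Our references are \cite{DK90} and \cite{KM95}.

\subsection{Instantons and their energy}

By an \emph{instanton}, we mean an anti-self-dual connection $A$ on an $SO(3)$ bundle. We write $p_1(A)$ for its Chern--Weil form. The \emph{energy} of $A$ is
\[
\cE(A):=-\int p_1(A).
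\]
The integrand is a fixed positive multiple of $|F_A|^2$. Hence $\cE(A)\ge 0$, with equality only if $A$ is flat. On a closed manifold, $\cE(A)$ is minus the Pontryagin number of the bundle.

We use Uhlenbeck's theorems in the following forms; see \cite{Uhl82} and \cite[Section~4.4]{DK90}.

\begin{enumerate}
\item[(U1)] A finite energy instanton on a punctured ball extends smoothly over the puncture, after a gauge transformation.
\item[(U2)] Consider a sequence of instantons of bounded energy, defined on open sets exhausting a 4-manifold $Z$, for metrics which converge on compact subsets. After passing to a subsequence and applying bundle isomorphisms, it converges on compact subsets of the complement of a finite set. The limit extends to an instanton on $Z$, whose energy is at most the limit inferior of the energies.
\end{enumerate}

Any class in $H_2(Z)$ has a representative which misses the finite set in (U2). Hence the value of $w_2$ on such a class is preserved in the limit.

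\subsection{The polynomial invariants}

Let $\mathbb{A}(X)$ be the symmetric algebra on $H_2(X)\oplus H_0(X)$. We give $H_2(X)$ degree $1$, and we give the point class $x$ degree $2$. These are half of the usual degrees. For $w\in H^2(X;\Z)$, the Donaldson invariant is a linear map $D_X^w\colon \mathbb{A}(X)\to\R$. It vanishes in degree $d$ unless
\begin{equation}\label{eq:mod4}
d\equiv -w^2-\tfrac32\bigl(1+b^+(X)\bigr)\pmod 4.
\end{equation}
If $w$ is non-zero modulo $2$, then the degree $d$ part of $D^w_X$ is an intersection number in a moduli space of instantons, for a generic metric. The relevant instantons have $w_2\equiv w$ and energy $d+\frac32(1+b^+(X))$.

\begin{define}
We set $e(X,w):=d+\frac32(1+b^+(X))$, where $d$ is the least degree in which $D_X^w$ is non-zero. If $D_X^w=0$, we set $e(X,w)=\infty$.
\end{define}

\begin{lem}\label{lem:existence}
Suppose that $w$ is non-zero modulo $2$ and $e(X,w)<\infty$. For every Riemannian metric on $X$, there is an instanton with $w_2\equiv w$ and energy at most $e(X,w)$.
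\end{lem}

\begin{proof}
For a generic metric, the moduli space which defines the non-zero invariant is non-empty. Any metric is a limit of generic ones, so the claim follows from (U2).
\end{proof}

\subsection{Some known computations}

The blow-up formula \cite{FS96} states, in particular, that $D^w_{X\#\bCP}(z)=D_X^w(z)$ for $z\in\mathbb{A}(X)$. Here $w$ is extended by zero on the exceptional sphere, as it will be whenever we blow up. Hence
\begin{equation}\label{eq:blowup}
e(X\#\bCP,w)\le e(X,w).
\end{equation}

The manifold $X$ has \emph{simple type} if $D_X^w(x^2z)=4D_X^w(z)$ for all $w$ and $z$. In this case, the structure theorem of Kronheimer and Mrowka \cite{KM95} gives distinct characteristic classes $K_s$ and non-zero rational numbers $\beta_s$, finite in number and independent of $w$, such that
\begin{equation}\label{eq:structure}
D_X^w\bigl((1+\tfrac x2)e^h\bigr)=e^{h\cdot h/2}\sum_s(-1)^{(w^2+K_s\cdot w)/2}\beta_s\,e^{K_s\cdot h}
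\end{equation}
for $h\in H_2(X)$. The functions $e^{K_s\cdot h}$ are linearly independent. Hence, if $D_X^w$ is non-zero for one $w$, then it is non-zero for every $w$.

For $n\ge 2$, the surface $E(n)$ has simple type, and for $w=0$ the series~\eqref{eq:structure} equals $e^{h\cdot h/2}\sinh^{n-2}(F\cdot h)$; see \cite{KM95} and \cite{FS95a}.

\begin{lem}\label{lem:En}
If $n\ge 2$, there is a class $w\in H^2(E(n);\Z)$ such that $w\cdot F=1$ and $e(E(n),w)=3n$.
\end{lem}

\begin{proof}
Let $w$ be dual to $\Sigma+nF$, where $\Sigma$ is a section. Since $\Sigma\cdot\Sigma=-n$, we have $w\cdot F=1$ and $w^2=n$. The classes in~\eqref{eq:structure} are $K_s=(n-2-2s)F$ for $0\le s\le n-2$, and $\beta_s=(-1)^s2^{2-n}\binom{n-2}{s}$. The sign attached to $K_s$ is $(-1)^{n-1-s}$. So the series for $w$ is
\[
(-1)^{n-1}e^{h\cdot h/2}\cosh^{n-2}(F\cdot h).
\]
Setting $h=0$ gives $D^w_{E(n)}(1)+\frac12D^w_{E(n)}(x)=\pm1$. Since $b^+(E(n))=2n-1$, we have $\frac32(1+b^+)=3n$, and~\eqref{eq:mod4} reads $d\equiv0\pmod 4$. Hence $D^w_{E(n)}(x)=0$ and $D^w_{E(n)}(1)=\pm1$.
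\end{proof}

\section{The energy absorbed by a sphere}

In this section, we prove Theorem~\ref{thm:inequality}. For $r\ge1$, let $N_r$ be the disk bundle over $S^2$ with Euler number $-r$. Its boundary is $S^3/\Z_r$, which we give the round metric. Fix a metric on $N_r$ which is a product near the boundary. Let $\widehat N_r$ be obtained by adding the cylinder $[0,\infty)\times S^3/\Z_r$.

\begin{lem}\label{lem:quantum}
Let $A$ be a finite energy instanton on an $SO(3)$ bundle over $\widehat N_r$ with $w_2\neq0$. Then $\cE(A)\ge 1/r$.
\end{lem}

\begin{proof}
The manifold $\widehat N_r$ is simply connected, so any flat bundle over it is trivial. Hence $\cE(A)>0$, and it is sufficient to show that $r\,\cE(A)$ is an integer.

The end of $\widehat N_r$ is conformal to $(B^4\setminus\{0\})/\Z_r$. By (U1), the pullback of $A$ extends over $B^4$. The action of $\Z_r$ preserves the connection, so it extends as well. In the radial gauge centered at $0$, the group acts on the fibers by a constant representation $\rho\colon\Z_r\to SO(3)$. Multiply the connection form in this gauge by a radial function which is $0$ near the origin and $1$ near $\d B^4$. This does not change the integral of $p_1$. We obtain a connection $A'$ on $\widehat N_r$ which is flat far out on the end, with holonomy $\rho$, and which satisfies $\int p_1(A')=-\cE(A)$.

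The image of $\rho$ is cyclic, so it lies in a copy of $SO(2)$. Hence the flat bundle on the end has the form $\R\oplus L_0$, for a flat complex line bundle $L_0$. The restriction map $H^2(N_r;\Z)\to H^2(\d N_r;\Z)$ is onto, so $L_0$ extends to a line bundle $L$ over $\widehat N_r$. Extend the flat connection arbitrarily over $L$, and let $B$ be the resulting connection on $\R\oplus L$. If $L$ has degree $m$ on the zero section, then
\[
\int p_1(B)=\int c_1(L)^2=-\frac{m^2}{r}.
\]
The connections $A'$ and $B$ can be glued along their common flat end. This gives a connection on an $SO(3)$ bundle over the double of $N_r$, whose Pontryagin number $-\cE(A)+m^2/r$ is an integer. The claim follows.
\end{proof}

\begin{prop}\label{prop:embedded}
Let $X$ be as in Section~\ref{sec:background}. Suppose that $S_1,\dots,S_k\subseteq X$ are disjoint, embedded spheres, such that $S_i\cdot S_i=-r_i<0$ and $w\cdot S_i$ is odd for each $i$. Then
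\[
\sum_{i=1}^k\frac1{r_i}\le e(X,w).
\]
\end{prop}

\begin{proof}
We may assume that $k\ge1$ and $e(X,w)<\infty$. The spheres have disjoint tubular neighborhoods diffeomorphic to $N_{r_1},\dots,N_{r_k}$. For each $t\in\mathbb{N}$, pick a metric on $X$ for which the $i$-th neighborhood is isometric to
\[
N_{r_i}\cup\bigl([0,t]\times S^3/\Z_{r_i}\bigr).
\]
Lemma~\ref{lem:existence} gives an instanton $A_t$ for this metric, with $w_2\equiv w$ and $\cE(A_t)\le e(X,w)$.

Restrict $A_t$ to the neighborhoods, and apply (U2) to the disjoint union of the manifolds $\widehat N_{r_i}$. We obtain instantons $B_i$ on $\widehat N_{r_i}$ such that
\[
\sum_{i=1}^k\cE(B_i)\le e(X,w).
\]
The bundle carrying $B_i$ has $w_2\neq0$, since $w\cdot S_i$ is odd. By Lemma~\ref{lem:quantum}, we have $\cE(B_i)\ge1/r_i$.
\end{proof}

We now prove the inequality for immersed spheres:

\begin{proof}[Proof of Theorem~\ref{thm:inequality}]
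We may take the right side of~\eqref{eq:main} to be $e(X,w)$, as this is its smallest possible value.

Near a double point, there are oriented coordinates in which the two sheets are the axes of $\C^2$. If the double point is positive, both sheets can be given the complex orientation, and if it is negative, exactly one of them has it. Blow up every double point, of either sign, and take proper transforms. We obtain disjoint, embedded spheres $\widetilde S_1,\dots,\widetilde S_k$ in a connected sum $\widetilde X$ of $X$ and copies of $\bCP$.

Each sheet through a blown-up point changes the class of its sphere by $\pm E$, where $E$ is the exceptional class. The two contributions add to $\pm2E$ at a positive double point of $S_i$, and they cancel at a negative one. At a point where $S_i$ meets another sphere, the class of $S_i$ changes by $\pm E$. Therefore
\[
\widetilde S_i\cdot\widetilde S_i=S_i\cdot S_i-4p_i-m_i=-r_i.
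\]
Also, $w\cdot\widetilde S_i=w\cdot S_i$ is odd, and $e(\widetilde X,w)\le e(X,w)$ by~\eqref{eq:blowup}.

Suppose that $r_i\le0$ for some $i$. After blowing up $-r_i$ further points of $\widetilde S_i$, we obtain a sphere with trivial normal bundle. Take $M$ parallel copies of it, and blow up one point on each copy. This gives $M$ disjoint spheres of square $-1$ on which $w$ is odd. Proposition~\ref{prop:embedded} and~\eqref{eq:blowup} imply that $M\le e(X,w)$. This is absurd, as $M$ is arbitrary.

Hence each $r_i$ is positive, and~\eqref{eq:main} follows from Proposition~\ref{prop:embedded} applied to $\widetilde X$.
\end{proof}

\section{Parallel surfaces}

In this section, we prove Theorems~\ref{thm:elliptic} and~\ref{thm:general}. We need two elementary lemmas, one for the lower bounds and one for the upper bounds.

\begin{lem}\label{lem:CS}
Suppose that $S_1,\dots,S_k$ are the components of a normal immersion of spheres, and that $S_i\cdot S_j=0$ for all $i$ and $j$, including $i=j$. Let $P$ be the total number of positive double points, and define $r_i$ as in Theorem~\ref{thm:inequality}. If each $r_i$ is positive and $\sum_i1/r_i\le C$, then
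\[
P\ge\frac{k^2}{4C}.
\]
\end{lem}

\begin{proof}
Let $q$ be the number of positive intersection points between different spheres. There are also $q$ negative ones, since the intersection numbers vanish. Each of these $2q$ points lies on two spheres, so $\sum_im_i=4q$. Hence
\[
\sum_ir_i=4\sum_ip_i+4q=4P.
\]
By the Cauchy--Schwarz inequality, $k^2\le(\sum_ir_i)(\sum_i1/r_i)\le4PC$.
\end{proof}

\begin{lem}\label{lem:copies}
Let $S$ be a normally immersed sphere with $S\cdot S=0$ and with $p\ge1$ double points, all of which are positive. For every $m$, there is a normal immersion of $m$ spheres, each arbitrarily $C^1$-close to $S$, with the following properties:
\begin{enumerate}
\item Each sphere has exactly $p$ double points, all of which are positive.
\item Any two of the spheres meet in $2p$ positive and $2p$ negative points.
\end{enumerate}
In particular, the immersion has $pm^2$ positive double points.
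\end{lem}

\begin{proof}
The normal bundle of $S$ has Euler number $S\cdot S-2p=-2p$. We identify it with the conjugate of the line bundle $\mathcal O(2p)$ over $\CP^1$. Pick generic holomorphic sections $s_1,\dots,s_m$ of $\mathcal O(2p)$. Each difference $s_i-s_j$ has $2p$ simple zeros. These zeros are distinct for distinct pairs, and none of them lies over a double point of $S$.

Push $S$ off along the sections $\delta s_1,\dots,\delta s_m$, for small $\delta>0$. The $i$-th and $j$-th copies meet once over each zero of $s_i-s_j$. These intersections are negative, because we conjugated the bundle. Near a double point of $S$, the copies form two families of $m$ disjoint sheets, one family along each branch. Every sheet of the first family meets every sheet of the second once, positively. There are no other intersections. This proves both properties, and the number of positive double points is $pm+2p\binom m2=pm^2$.
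\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:elliptic}]
Let $w$ be the class from Lemma~\ref{lem:En}. Consider a normal immersion of $k$ spheres in the class $F$. Theorem~\ref{thm:inequality} shows that each $r_i$ is positive and that $\sum_i1/r_i\le3n$. Lemma~\ref{lem:CS} then gives
\[
c^+(F^{(k)})\ge\frac{k^2}{12n}.
\]
In particular, taking $k=1$, no embedded sphere represents $F$. Since $k$ regular fibers are disjoint tori, we conclude that $g(F^{(k)})=k$.

For the upper bound, choose an elliptic fibration on $E(n)$ whose singular fibers are $12n$ spheres, each with one positive double point \cite[Section~8.2]{GS99}. Write $k=12nq+j$, where $0\le j<12n$. Using Lemma~\ref{lem:copies}, take $q+1$ copies of each of $j$ singular fibers, and $q$ copies of each of the others. Copies of different fibers are disjoint, so the number of positive double points is
\[
j(q+1)^2+(12n-j)q^2=\frac{k^2+j(12n-j)}{12n}.
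\]
This is at most $k^2/(12n)+3n$, and it equals $k^2/(12n)$ if $j=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
A surface representing $\sigma$ has trivial normal bundle, so it has $k$ disjoint parallel copies. This gives the bound on $g(\sigma^{(k)})$.

Choose an integral lift of each class in $H^2(X;\Z/2)$. By~\eqref{eq:structure}, the number $e(X,w)$ is finite for each of these finitely many lifts $w$. Let $C$ be the largest value. As $\sigma$ is not divisible by $2$, one of the lifts is odd on $\sigma$. Theorem~\ref{thm:inequality} and Lemma~\ref{lem:CS} imply that $c^+(\sigma^{(k)})\ge k^2/(4C)$, so we may take $\varepsilon=1/(4C)$.
\end{proof}

\section{The manifolds $X_{a,b}$}

In this section, we prove Theorem~\ref{thm:trace}. The plan is to embed $X_{a,b}$ in a blow-up of the K3 surface, in the complement of spheres which absorb nearly all of the available energy.

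\begin{prop}\label{prop:embedding}
Suppose that $a$ and $b$ are odd. There is a blow-up $Z$ of $E(2)$, an orientation preserving embedding of $X_{a,b}$ in $Z$ which sends $\tau$ to $F$, and a normal immersion of spheres in $Z\setminus X_{a,b}$, with the following property. The class $w$ of Lemma~\ref{lem:En} is odd on each sphere, and the numbers $r_i$ of Theorem~\ref{thm:inequality} satisfy
\[
\sum_i\frac1{r_i}=6-\frac1{4a}-\frac1{4b}.
\]
\end{prop}

\begin{proof}
Choose an elliptic fibration on $E(2)$ with 24 nodal fibers, and a regular fiber $T$. There are two nodal fibers $N_\alpha$ and $N_\beta$ whose vanishing cycles, along disjoint arcs in the base, are curves $\alpha,\beta\subseteq T$ meeting in one point. Let $D_\alpha$ and $D_\beta$ be the corresponding thimbles. Each has framing $-1$ relative to the fiber, so the union of $T\times D^2$ and neighborhoods of the thimbles is $X_{1,1}$; see \cite[Section~8.2]{GS99}.

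The thimble $D_\alpha$ meets the singular fibers only at the node of $N_\alpha$. Near this point, the fibration is $(z_1,z_2)\mapsto z_1z_2$, and we may take $D_\alpha$ to be the plane $z_2=\bar z_1$. In particular, $D_\alpha$ is transverse to both branches of $N_\alpha$. The same holds for $D_\beta$ and $N_\beta$.

Write $a=2j+1$ and $b=2l+1$. Consider the following spheres:
\begin{enumerate}
\item the 22 nodal fibers other than $N_\alpha$ and $N_\beta$;
\item $j$ copies of $N_\alpha$, as in Lemma~\ref{lem:copies};
\item $l$ copies of $N_\beta$, as in Lemma~\ref{lem:copies}.
\end{enumerate}
We take the copies very close to $N_\alpha$ and $N_\beta$. Then each copy of $N_\alpha$ meets $D_\alpha$ transversely in two points, one for each branch. Similarly, each copy of $N_\beta$ meets $D_\beta$ in two points. The spheres are otherwise disjoint from $T\times D^2$ and the thimbles. After perturbing the thimbles, none of these $2j+2l$ points is a double point of the spheres.

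Let $Z$ be the blow-up of $E(2)$ at these points. The proper transforms of the thimbles have framings $-1-2j=-a$ and $-1-2l=-b$, and they are disjoint from the proper transforms of the spheres. Their neighborhoods, together with $T\times D^2$, form the required copy of $X_{a,b}$.

The class $w$ evaluates to $1$ on each sphere. Each of the 22 nodal fibers has $r_i=4$. The proper transform of a copy of $N_\alpha$ has square $-2$ and one positive double point, and it meets the other spheres in $4(j-1)$ points. Hence it has
\[
r_i=4+4(j-1)+2=2a.
\]
The total contribution of these copies is
\[
\frac{j}{2a}=\frac14-\frac1{4a},
\]
which is also correct when $j=0$. Similarly, the copies of $N_\beta$ contribute $\frac14-\frac1{4b}$. Adding $\frac{22}4$ gives the stated sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
Let $S_1,\dots,S_k$ be the components of a normal immersion of spheres in $X_{a,b}$, each representing $\tau$. Embed $X_{a,b}$ in $Z$ as in Proposition~\ref{prop:embedding}. The $S_i$ are disjoint from the spheres constructed there, and $w\cdot S_i=1$. By Lemma~\ref{lem:En} and~\eqref{eq:blowup}, we have $e(Z,w)\le6$. We apply Theorem~\ref{thm:inequality} to all of the spheres together. The numbers $r_1,\dots,r_k$ associated with $S_1,\dots,S_k$ are therefore positive, and
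\[
\sum_{i=1}^k\frac1{r_i}\le\frac1{4a}+\frac1{4b}=\frac{a+b}{4ab}.
\]
Lemma~\ref{lem:CS} gives $c^+(\tau^{(k)})\ge k^2ab/(a+b)$. In particular, $\tau$ is not represented by an embedded sphere, so $g(\tau)=1$.

We now consider the upper bounds. Extend the core of the first 2-handle by $\alpha\times[\frac12,1]$, to obtain a disk with boundary on $T^2\times\{\frac12\}$. Cut this torus along $\alpha$, and cap it off with two oppositely oriented push-offs of the disk. The framing is $-a$, so the push-offs can be chosen to meet in exactly $a$ points. These are positive, since the orientations are opposite. We obtain a sphere $S_\alpha$ in the class $\tau$, with $a$ double points, all positive. Using $T^2\times\{-\frac12\}$ and the second 2-handle, we similarly obtain a sphere $S_\beta$ with $b$ positive double points, which is disjoint from $S_\alpha$.

Hence $c^+(\tau)\le\min\{a,b\}$. If $b>a(a-1)$, then $ab/(a+b)>a-1$, so $c^+(\tau)=a$. Finally, if $k=q(a+b)$, we take $qb$ copies of $S_\alpha$ and $qa$ copies of $S_\beta$. By Lemma~\ref{lem:copies}, they have
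\[
a(qb)^2+b(qa)^2=\frac{k^2ab}{a+b}
\]
positive double points, completing the proof.
\end{proof}

\begin{rem}\label{rem:knots}
The usual Kirby diagram of $T^2\times D^2$ is the Borromean rings, with two dotted components and one $0$-framed component. Canceling the 1-handles against the two new 2-handles shows that $X_{a,b}$ is the trace of $0$-surgery on a double twist knot $K$ of genus one. A disk in $B^4$ bounding $K$ can be capped off to a sphere in the class $\tau$, so $c_4^+(K)\ge c^+(\tau)$. As a by-product, $c_4(K)>2g_4(K)$ when $a$ and $b$ are odd and at least $5$; cf.\ Livingston's question in \cite[Question~1.1]{JZ}. A bound on $c_4^+(K)$ would not imply Theorem~\ref{thm:trace}, because a sphere in the class $\tau$ may run over the 2-handle of the trace any number of times.
\end{rem}

\section{Examples}\label{sec:examples}

\subsection{The quintic surface}

Let $X\subseteq\CP^3$ be the Fermat quintic, with hyperplane class $H$. It is simply connected and has $b^+(X)=9$. Its Donaldson invariants are non-zero by \cite{Don90}, and it has simple type by \cite{KM95}.

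Pick two disjoint lines $\ell$ and $\ell'$ on $X$. The planes containing $\ell$ cut out a pencil of residual quartic curves, in the class $\sigma=H-\ell$. Since $H\cdot H=5$, $H\cdot\ell=1$ and $\ell\cdot\ell=-3$, we have $\sigma\cdot\sigma=0$. The general member of the pencil is a smooth curve of genus $3$. Also, $\sigma\cdot\ell'=1$, so $\sigma$ is not divisible by $2$. Theorem~\ref{thm:general} now gives
\[
g(\sigma^{(k)})\le3k\quad\text{and}\quad c^+(\sigma^{(k)})\ge\varepsilon k^2.
\]
Thus the quintic contains smooth, disconnected algebraic curves for which the number of positive double points needed exceeds any given multiple of the total genus.

\subsection{Counting rational curves}

Theorem~\ref{thm:inequality} also gives a finiteness statement for rational curves whose proof uses no complex structure on them:

\begin{cor}
Let $X$ and $w$ be as in Theorem~\ref{thm:inequality}. Suppose that $X$ contains $k$ pairwise disjoint, normally immersed spheres of square zero on which $w$ is odd. If each has at most $p$ positive double points, then $k\le4p\,e(X,w)$.
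\end{cor}

\begin{proof}
Each sphere has $0<r_i\le4p$, so $k/(4p)\le e(X,w)$.
\end{proof}

For example, $E(n)$ contains at most $12n$ disjoint spheres in the class $F$ with one positive double point each, regardless of their negative double points. This is exactly the number of nodal fibers.

\subsection{The role of the hypotheses}

Theorem~\ref{thm:elliptic} is a statement about the smooth category. By Freedman's classification \cite{Fre82}, the K3 surface has a topological $S^2\times S^2$ summand in which $F$ is the class of a factor. So it contains arbitrarily many disjoint, locally flat spheres in the class $F$.

It is also essential that the $k$ spheres are kept separate. The single class $kF$ is represented by a sphere with one positive double point; see \cite{KKNY}. More generally, \eqref{eq:main} gives no information about one sphere beyond $r_1>0$, since its left side is then at most $1$ and its right side is at least $6$. This is why our argument does not reach a single class in a closed manifold.

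\subsection{Further questions}

We end with some problems that our results leave open:
\begin{enumerate}
\item Is there a single class $\sigma$ in a closed, simply connected 4-manifold such that $c^+(\sigma)>g(\sigma)$? Can $\sigma$ be a multiple of the hyperplane class of the quintic?
\item Does Theorem~\ref{thm:general} hold for non-zero classes which are divisible by $2$? Instantons of higher rank seem the natural tool.
\item What is the growth rate of $c^+(\sigma^{(k)})$, up to lower order terms, when $\sigma$ is the fiber class of a Lefschetz fibration of genus at least two?
\item Can Heegaard Floer homology or Seiberg--Witten theory detect that $c^+(F^{(k)})$ grows faster than linearly?
\end{enumerate}

\end{document}
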